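\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mat}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\EqB}{\mathcal{E}q\mathcal{B}}
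\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\large\bf A short construction of the moduli of\\
representations with Borel mold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\scriptsize
{\bf Abstract.}
We give a short proof of Nakamoto's theorem that the representations with
Borel mold of any group or monoid have a separated fine moduli scheme over
$\ZZ$, of finite type in the finitely generated case. The proof uses no
invariant theory, and in the finitely generated case it also gives
quasi-projectivity.
\end{quote}

\begin{quote}\scriptsize
\textup{2020} {\it Mathematics Subject Classification}.
Primary 14D22; Secondary 14D20, 20M30, 16G99.
\end{quote}

\bigskip

A representation of degree $n$ has \emph{Borel mold} if, locally on the base
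and up to conjugation, its image generates the algebra $\cB_n$ of upper
triangular matrices. Such a representation is in general not determined by
its composition factors, so the affine quotient of the representation
variety by $\PGL_n$ does not classify these representations. In \cite{Borel}
Nakamoto proved that they nevertheless have a fine moduli scheme, separated
over $\ZZ$, for every group or monoid $\Gamma$, and that this scheme is of
finite type when $\Gamma$ is finitely generated. His method is to divide the
scheme of triangular representations with Borel mold by the Borel subgroup
of $\PGL_n$. On each member of an invariant affine covering, a series of
inductions on matrix entries conjugates the universal representation into
one defined over the ring of invariants. The local quotients are then glued,
and separatedness is checked by the valuative criterion.

In this paper we obtain the same scheme without taking a quotient by a group.
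We record a representation by its kernel, that is, by the abstract algebra
$\cA$ which it generates. The representation space can be found again inside
$\cA$, as the last column of $\cB_n$. This column is filtered by left ideals,
and our key lemma says that it is the \emph{only} flag of left ideals of ranks
$1,\dots,n$ on which $\cB_n$ acts as the full algebra of flag-preserving
endomorphisms (Lemma \ref{lem:key}). We may therefore add such a flag to the
data without changing the moduli problem. Once this is done, the moduli is
defined by one closed condition and one open condition in a flag bundle over
a closed subscheme of a Grassmannian. It inherits separatedness from the
ambient scheme, and also finite type and quasi-projectivity in the finitely
generated case (Theorem \ref{thm:main}). Apart from general facts on schemes,
we assume only the existence of Grassmannians and flag bundles. No result of
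\cite{Borel} is used.

Several of the ingredients have a history. In \cite{Procesi} Procesi treated
absolutely irreducible representations as homomorphisms generating Azumaya
algebras. In \cite{FRW} First, Reichstein and Williams showed that the forms
of a finite-dimensional algebra over a field, equipped with a tuple of
generators, are classified by an algebraic space. In \cite[\S 8]{deg2}
Nakamoto described the moduli functors for molds of rank $2$ by
representations generating sheaves of algebras. The passage from a
representation to the algebra it generates is thus not new. Neither are
Hilbert schemes of ideals in an associative algebra, which go back to Nori
\cite{Nori} and Van den Bergh \cite{VdB}; see also Larsen and Lunts \cite{LL}.
In \cite{Kezlan} Kezlan proved that the automorphisms of $\cB_n$ over a
commutative ring are inner; we recover this from the key lemma. For free
monoids, Nakamoto and Torii \cite{NT} described the moduli as a fibre bundle
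over a configuration space. What we add is the use of the flag in the last
column, which exhibits the Zariski sheaf of representations with Borel mold
directly as a scheme. We know of no earlier proof of the general theorem other
than the one in \cite{Borel}.

\section{Molds and flags}

In this section, we recall the definitions of \cite{Borel} and characterize
the algebras which are locally isomorphic to $\cB_n$.

\bigskip

Fix $n\ge 1$ and put $d:=n(n+1)/2$. Algebras are associative and unital, and
``locally'' always refers to the Zariski topology. A \emph{vector bundle} is a
locally free sheaf of finite rank, and a \emph{subbundle} of it is a submodule
with locally free quotient. For a scheme $X$, let
$\cB_n(\cO_X)\subseteq\Mat_n(\cO_X)$ be the sheaf of upper triangular
matrices. The matrix units $E_{ij}$ with $i\le j$ form a basis of it, so its
rank is $d$.

Let $k$ be a commutative ring and $\Lambda$ a $k$-algebra. All schemes are
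over $k$, and $\Lambda_X:=\Lambda\otimes_k\cO_X$. The case of a group or a
monoid $\Gamma$ is the case $k=\ZZ$, $\Lambda=\ZZ[\Gamma]$.

\begin{definition}\label{def:rep}
A \emph{representation} of degree $n$ on $X$ is a $k$-algebra homomorphism
$\Lambda\to\Mat_n(\cO_X(X))$. We regard it as a homomorphism of
$\cO_X$-algebras $\rho:\Lambda_X\to\Mat_n(\cO_X)$. It has \emph{Borel mold} if
$X$ is covered by open sets $U$ on which
\[
P^{-1}(\Img\rho)|_U\,P=\cB_n(\cO_U)\quad\text{for some }P\in\GL_n(\cO_X(U)).
\]
We write $\rho\sim\rho'$ if $\rho'=\sigma\circ\rho$ on $\Lambda$ for some
$\cO_X(X)$-algebra automorphism $\sigma$ of $\Mat_n(\cO_X(X))$.
\end{definition}

For $\Lambda=\ZZ[\Gamma]$, the sheaf $\Img\rho$ is the subalgebra
$\cO_X[\rho(\Gamma)]$ generated by the image of $\Gamma$, and these are the
definitions of \cite{Borel}.

\bigskip

Let $\cA$ be an $\cO_X$-algebra which is a vector bundle of rank $d$. A
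\emph{flag} in $\cA$ will mean a chain of subbundles
$\cV_1\subset\dots\subset\cV_n\subseteq\cA$ in which $\cV_i$ has rank $i$.
Locally there is an \emph{adapted basis} $v_1,\dots,v_n$, that is, one for
which $v_1,\dots,v_i$ is a basis of $\cV_i$ for every $i$. Let
$\sEnd(\cV_\bullet)$ be the sheaf of $\cO_X$-linear endomorphisms of $\cV_n$
which preserve every $\cV_i$. An adapted basis identifies it with $\cB_n$.
Hence it is a vector bundle of rank $d$, and its formation commutes with base
change.

\begin{definition}
A flag $\cV_\bullet$ in $\cA$ is a \emph{column flag} if
\begin{enumerate}
\item[(C1)] every $\cV_i$ is a left ideal of $\cA$, and
\item[(C2)] the algebra homomorphism $\lambda:\cA\to\sEnd(\cV_\bullet)$ given
by left multiplication is an isomorphism.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:column}
In $\cB_n(\cO_X)$ put $\cC_i:=\cO_XE_{1n}\oplus\dots\oplus\cO_XE_{in}$. For an
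upper triangular matrix $b=(b_{ij})$ we have
$bE_{jn}=\sum_{i\le j}b_{ij}E_{in}$. So the $\cC_i$ are left ideals, and the
matrix of $\lambda(b)$ in the basis $E_{1n},\dots,E_{nn}$ is $b$ itself. Thus
$\cC_\bullet$ is a column flag.
\end{example}

The whole construction rests on the next lemma.

\begin{lemma}\label{lem:key}
The algebra $\cA$ has at most one column flag. It has one if and only if it is
locally isomorphic to $\cB_n(\cO_X)$ as an $\cO_X$-algebra.
\end{lemma}

\begin{proof}
Let $\cV_\bullet$ be a column flag, and let $\cN\subseteq\cA$ be the
$\cO_X$-submodule generated by the commutators $ab-ba$ of local sections. We
claim that
\begin{equation}\label{eq:intrinsic}
\cV_n=\{a\in\cA\mid a\cN=0\},\qquad \cV_{i-1}=\cN\cV_i\quad(2\le i\le n).
\end{equation}
The claim is local, so we may choose an adapted basis $v_1,\dots,v_n$. By (C2),
it identifies the algebra $\cA$ with $\cB_n(\cO_X)$ in such a way that
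$E_{in}v_n=v_i$ for all $i$, the product being taken in $\cA$. The last row of
an upper triangular matrix vanishes off the diagonal, and hence
\[
v_n=E_{nn}v_n\in E_{nn}\cB_n(\cO_X)=\cO_XE_{nn}.
\]
Write $v_n=cE_{nn}$. Since $\cV_n$ is a subbundle, $v_n$ is nonzero in every
fibre of $\cA$, so $c$ is a unit. Now $v_i=E_{in}v_n=cE_{in}$, and therefore
$\cV_\bullet=\cC_\bullet$.

It remains to check (\ref{eq:intrinsic}) for $\cC_\bullet$. Commutators in
$\cB_n(\cO_X)$ have zero diagonal, and $E_{ij}=E_{ii}E_{ij}-E_{ij}E_{ii}$ for
$i<j$. So $\cN$ consists of the strictly upper triangular matrices, which
gives $\cN\cC_i=\cC_{i-1}$ and $\cC_n\cN=0$. If $a\cN=0$, then $aE_{jn}=0$ for
all $j<n$; this says that the first $n-1$ columns of $a$ vanish, so
$a\in\cC_n$. The claim is proved.

Since $\cN$ depends only on $\cA$, uniqueness follows from
(\ref{eq:intrinsic}). We have also seen that an algebra with a column flag is
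locally isomorphic to $\cB_n(\cO_X)$. Conversely, if $\cA$ is locally
isomorphic to $\cB_n(\cO_X)$, then it has column flags locally by Example
\ref{ex:column}. By uniqueness they agree on overlaps, and so they define a
column flag on $X$.
\end{proof}

\begin{corollary}[cf.\ \cite{Kezlan}]\label{cor:inner}
Every $\cO_X$-algebra automorphism $\varphi$ of $\cB_n(\cO_X)$ is conjugation
by an upper triangular matrix $Q\in\GL_n(\cO_X(X))$.
\end{corollary}

\begin{proof}
The flag $\varphi(\cC_\bullet)$ is a column flag, so it equals $\cC_\bullet$.
Let $Q$ be the matrix of $\varphi|_{\cC_n}$ in the basis
$E_{1n},\dots,E_{nn}$. It is invertible and upper triangular. By Example
\ref{ex:column}, the identity $\varphi(bv)=\varphi(b)\varphi(v)$ for
$v\in\cC_n$ reads $Qb=\varphi(b)Q$.
\end{proof}

\section{Construction of the moduli}

In this section, we first replace representations by their kernels, and then
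parametrize the kernels by means of column flags.

\bigskip

Let $\EqB_n(\Lambda)$ be the Zariski sheafification of the functor
\[
F:X\longmapsto
\{\text{representations of degree $n$ with Borel mold on $X$}\}/\!\sim .
\]
Let $H(X)$ be the set of sheaves of two-sided ideals $\cI\subseteq\Lambda_X$
such that $\Lambda_X/\cI$ is a vector bundle of rank $d$. Pulling back the
quotient map $\Lambda_X\to\Lambda_X/\cI$ makes $H$ a contravariant functor.
We define a subfunctor $\cK$ of $H$ by
\[
\cK(X):=\{\cI\in H(X)\mid
\Lambda_X/\cI\cong\cB_n(\cO_X)\text{ locally, as $\cO_X$-algebras}\}.
\]
Sheaves of ideals glue and the conditions imposed are local, so $\cK$ is a
Zariski sheaf.

\begin{proposition}\label{prop:kernel}
Two representations with Borel mold which have the same kernel in $\Lambda_X$
are locally conjugate. The map $\rho\mapsto\Ker\rho$ induces an isomorphism
$\EqB_n(\Lambda)\cong\cK$.
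\end{proposition}

\begin{proof}
Suppose that $\Ker\rho=\Ker\rho'$. After shrinking $X$ and conjugating $\rho$
and $\rho'$, we may assume that both have image $\cB_n(\cO_X)$. Then
$\rho'=\varphi\circ\rho$ for an automorphism $\varphi$ of $\cB_n(\cO_X)$, and
Corollary \ref{cor:inner} gives the first assertion.

If $\rho$ has Borel mold, then $\Ker\rho\in\cK(X)$. An automorphism $\sigma$
as in Definition \ref{def:rep} extends $\cO_X$-linearly to an automorphism of
$\Mat_n(\cO_X)$, so equivalent representations have the same kernel. Moreover
$\Img\rho$ is locally a direct summand of $\Mat_n(\cO_X)$, so
$\Img(f^*\rho)=f^*\Img\rho$ as quotients of $\Lambda_Y$ for every $f:Y\to X$.
Thus $\rho\mapsto\Ker\rho$ is a morphism of functors $F\to\cK$.

This morphism is locally injective by the first assertion. It is locally
surjective because, on a small open set $U$, any $\cI\in\cK(X)$ is the kernel
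of a composite
\[
\Lambda_U\to(\Lambda_X/\cI)|_U\cong\cB_n(\cO_U)\subseteq\Mat_n(\cO_U).
\]
Hence the sheaf $\cK$ is the sheafification of $F$.
\end{proof}

The functor $H$ is the Hilbert functor of two-sided ideals. The following fact
about it is standard and does not involve molds. A full proof is given in the
appendix.

\begin{proposition}\label{prop:hilb}
The functor $H$ is represented by a separated $k$-scheme. If $\Lambda$ is a
finitely generated $k$-algebra, this scheme is of finite type and
quasi-projective over $k$.
\end{proposition}

Let $\cA$ be the universal quotient algebra on $H$. Let $\Fl\to H$ be the
bundle of flags $\cV_1\subset\dots\subset\cV_n$ in the vector bundle $\cA$; it
is projective over $H$ (see \cite[\S 9.9]{EGA}). An $X$-valued point of $\Fl$
is a pair $(\cI,\cV_\bullet)$ consisting of $\cI\in H(X)$ and a flag in
$\Lambda_X/\cI$.

\begin{proposition}\label{prop:flag}
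There are a closed subscheme $Z\subseteq\Fl$ and a section $s$ of a line
bundle on $Z$ such that the open subscheme $Z_s$ on which $s$ does not vanish
represents $\cK$.
\end{proposition}

\begin{proof}
Write $\cA$ and $\cV_\bullet$ also for the universal algebra and flag on
$\Fl$. Condition (C1) says that the maps of vector bundles
\[
\cA\otimes\cV_i\to\cA/\cV_i,\qquad a\otimes v\mapsto av\bmod\cV_i
\qquad(1\le i\le n)
\]
are zero. Let $Z$ be the closed subscheme defined locally by their matrix
entries. On $Z$, left multiplication $\lambda:\cA\to\sEnd(\cV_\bullet)$ is a
map between two vector bundles of rank $d$, and (C2) says that
$s:=\det\lambda$ vanishes nowhere. All these maps commute with base change.
Hence the $X$-valued points of $Z_s$ are exactly the pairs $(\cI,\cV_\bullet)$
in which $\cV_\bullet$ is a column flag. By Lemma \ref{lem:key}, forgetting
$\cV_\bullet$ is a bijection $Z_s(X)\to\cK(X)$ for every $X$.
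\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
The sheaf $\EqB_n(\Lambda)$ is represented by a separated $k$-scheme
$\Ch_n(\Lambda)_B$. If $\Lambda$ is a finitely generated $k$-algebra, then
$\Ch_n(\Lambda)_B$ is of finite type and quasi-projective over $k$.

In particular, for any group or monoid $\Gamma$, the Zariski sheafification of
the functor of equivalence classes of degree $n$ representations of $\Gamma$
with Borel mold is represented by a separated $\ZZ$-scheme $\Ch_n(\Gamma)_B$.
It is of finite type and quasi-projective over $\ZZ$ whenever $\Gamma$ is
finitely generated.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:kernel} and \ref{prop:flag}, the scheme
$\Ch_n(\Lambda)_B:=Z_s$ represents $\EqB_n(\Lambda)$. In the chain
\[
Z_s\longrightarrow Z\longrightarrow\Fl\longrightarrow H\longrightarrow\Spec k,
\]
the first arrow is an affine open immersion, the second is a closed immersion,
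and the third is projective. These three are therefore separated, of finite
type and quasi-projective. By Proposition \ref{prop:hilb}, the last arrow is
separated, and it has the other two properties if $\Lambda$ is finitely
generated. Over the affine base $\Spec k$, all three properties pass to the
composite.

Finally, $\ZZ[\Gamma]$ is generated as a ring by any set of generators of
$\Gamma$, together with their inverses in the case of a group. This gives the
statements on $\Gamma$.
\end{proof}

\section{Some consequences}

In this section, we check that the descriptions of the moduli as a quotient
given in \cite{Borel} also follow from our construction. They are not needed
for Theorem \ref{thm:main}.

\bigskip

Let $\Rep_n(\Lambda)_B$ be the functor of representations of degree $n$ with
Borel mold, and let $\mathrm B_n(\Lambda)_B$ be the subfunctor of those whose
image is exactly $\cB_n(\cO_X)$. Let $\mathrm B_n\subseteq\PGL_n$ be the upper
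triangular subgroup. Recall that $\PGL_n$ is the quotient of $\GL_n$ by the
scalars as a Zariski sheaf.

\begin{corollary}
The functors $\Rep_n(\Lambda)_B$ and $\mathrm B_n(\Lambda)_B$ are schemes.
They are Zariski locally trivial principal bundles over $\Ch_n(\Lambda)_B$,
with groups $\PGL_n$ and $\mathrm B_n$, respectively.
\end{corollary}

\begin{proof}
Let $\pi:\Rep_n(\Lambda)_B\to\Ch_n(\Lambda)_B$ be the map
$\rho\mapsto\Ker\rho$. The moduli is covered by open sets $U$ on which the
universal ideal is the kernel of a surjection
$\rho_0:\Lambda_U\to\cB_n(\cO_U)$. Consider the equivariant morphism of
Zariski sheaves over $U$
\[
\PGL_n\times U\to\pi^{-1}(U),\qquad (P,f)\mapsto P(f^*\rho_0)P^{-1}.
\]
It is locally surjective by Proposition \ref{prop:kernel}. It is injective,
because a matrix commuting with all $E_{ii}$ is diagonal, and a diagonal
matrix commuting with all $E_{1j}$ is scalar. So it is an isomorphism. By
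Corollary \ref{cor:inner}, it identifies $\mathrm B_n\times U$ with
$\pi^{-1}(U)\cap\mathrm B_n(\Lambda)_B$. Both functors are thus Zariski
sheaves covered by open subfunctors which are trivial principal bundles, and
the assertions follow.
\end{proof}

\begin{remark}
The construction also provides a universal module defined on the whole moduli,
namely the rank $n$ bundle $\cV_n$ with its left $\Lambda$-action and its
invariant flag. By (C2), in any local adapted basis this action is a
representation with Borel mold whose kernel is the universal ideal.
\end{remark}

\section{Appendix}

In this appendix, we prove Proposition \ref{prop:hilb}. The argument is the
usual one for Hilbert schemes of points; compare \cite{LL} for left ideals.

\bigskip

We use the Grassmannian of an arbitrary $k$-module $M$, not necessarily
finitely generated \cite[\S\S 9.7--9.8]{EGA}: \emph{the functor of locally
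free quotients of rank $d$ of $M\otimes_k\cO_X$ is represented by a separated
$k$-scheme $G$.}

For $w=(w_1,\dots,w_d)\in M^d$, let $G_w\subseteq G$ be the open subscheme on
which the images of the $w_i$ form a basis of the universal quotient. An
$X$-valued point of $G_w$ is a $k$-linear map $c:M\to\cO_X(X)^d$ sending
$w_1,\dots,w_d$ to the standard basis. So $G_w$ is a closed subscheme of
$\Spec\Sym_k(M^{\oplus d})$. In particular it is affine, and its coordinate
ring is generated over $k$ by the entries of the universal vectors $c(a)$,
$a\in M$.

\begin{proof}[Proof of Proposition \ref{prop:hilb}]
Take $M=\Lambda$, and let $q:\Lambda_G\to\cE$ be the universal quotient, with
kernel $\cI$. As $\cE$ is locally free, the formation of $\cI$ commutes with
base change. A morphism $f:X\to G$ therefore belongs to $H(X)$ if and only if,
for every $a\in\Lambda$, the two maps
\[
\cI\to\cE,\qquad x\mapsto q(ax),\qquad x\mapsto q(xa)
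\]
pull back to zero. A map $\cI\to\cE$ pulls back to zero if and only if $f$
factors through the closed subscheme whose ideal is the image of the
associated map $\cI\otimes\cE^\vee\to\cO_G$. Thus $H$ is an intersection of
closed subschemes of $G$. In particular it is a separated $k$-scheme. Put
$\cA:=\cE|_H$ and $H_w:=H\cap G_w$.

Now suppose that $x_1,\dots,x_m$ generate the $k$-algebra $\Lambda$. On the
affine scheme $H_w$, let $L_j$ be the matrix of left multiplication by $x_j$
on $\cA$ in the basis $w$. Then
\[
c(x_{j_1}\cdots x_{j_r})=L_{j_1}\cdots L_{j_r}\,c(1).
\]
The words in the $x_j$ span $\Lambda$ over $k$. Hence the coordinate ring of
$H_w$ is generated by the finitely many entries of $L_1,\dots,L_m$ and $c(1)$.

Next, let $A$ be the fibre of $\cA$ at a point of $H$. It is an algebra of
dimension $d$ over the residue field. Let $W_r\subseteq A$ be the span of the
words of length at most $r$, so that $\dim W_0=1$. If $W_r=W_{r+1}$, then
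$W_r$ contains $1$ and is stable under multiplication by the $x_j$, whence
$W_r=A$. It follows that $W_{d-1}=A$, so some $d$ words of length less than
$d$ form a basis of $A$. There are only finitely many such tuples $w$, and the
corresponding $H_w$ cover $H$. Therefore $H$ is of finite type over $k$.

Finally, the affine open set $H_w$ is the non-vanishing locus of the global
section $q(w_1)\wedge\dots\wedge q(w_d)$ of $\det\cA$. Since finitely many of
these sets cover $H$, the line bundle $\det\cA$ is ample, and $H$ is
quasi-projective over $k$.
\end{proof}

\end{document}
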